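\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\PP}{\mathbf P}

\title{P-filters may fail to decide fewer than $\mathfrak b$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E35; Secondary: 03E04, 03E17}
\keywords{P-point, P-filter, non-meager filter, scale, Prikry forcing}

\begin{document}

\begin{abstract}
We prove that it is consistent, relative to a supercompact cardinal, that there is an independent family of fewer than $\bb$ subsets of $\omega$ such that no P-filter decides all of its members. Thus a filter with fewer than $\bb$ generators need not extend to a P-filter, and fewer than $\bb$ sets may suffice to witness that there are no P-points. Large cardinals are necessary, since in their absence any $\dd$ sets are decided by a non-meager P-filter. Whether $\mathsf{ZFC}$ proves that some non-meager P-filter exists remains open.
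\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A filter on $\omega$ is a \emph{P-filter} if it contains a pseudointersection of each of its countable subfamilies. All filters in this paper are proper and contain the cofinite sets. A filter \emph{decides} a set if it contains either the set or its complement, so that P-points are the P-filters which decide every set. Ketonen~\cite{Ketonen} constructed P-points from $\dd=\mathfrak c$, and Shelah~\cite{Shelah,Wimmers} found a model without them. Chodounsk\'y and Guzm\'an~\cite{CG} showed that they are absent from the Silver model as well, and a shorter proof has been given in~\cite{CGV}.

In these models P-filters still come close to being ultrafilters. The reason is the following well known form of Ketonen's construction; see \cite{JMPS} and \cite[Section~4.4]{BJ}.

\begin{proposition}\label{prop:known}
Suppose that $\omega<\nu\le\dd$ and $\cof([\nu]^\omega)=\nu$. Every filter with fewer than $\nu$ generators extends to a P-filter which decides any prescribed $\nu$ sets. If $\nu=\dd$, this P-filter can be chosen non-meager.
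\end{proposition}

To see this, list a cofinal subfamily of $[\nu]^\omega$ as $\langle S_\alpha\mid\alpha<\nu\rangle$ with cofinal repetitions, and choose generators $Y_\alpha$ recursively, beginning with the given ones. At stage $\alpha$ there are fewer than $\dd$ generators, so $\{Y_\beta\mid\beta\in S_\alpha\cap\alpha\}$ has a pseudointersection which is positive for the filter they generate. Let $Y_\alpha$ be a positive subset of it which is contained in or disjoint from the next prescribed set. Non-meagerness is obtained by also deciding the union of the even intervals of each partition in a dominating family of interval partitions.

By the covering theorem of Dodd and Jensen~\cite{DJ}, the equality $\cof([\dd]^\omega)=\dd$ holds unless there is an inner model with a measurable cardinal. This is the background of a problem going back to Just, Mathias, Prikry and Simon~\cite{JMPS}; see \cite{KMZ,Medini} for its many equivalent forms and its present status.

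\begin{problem}
Does $\mathsf{ZFC}$ prove that there is a non-meager P-filter?
\end{problem}

Such filters also exist if $\mathfrak t=\bb$ or $\bb<\dd$, so a counterexample has to satisfy $\bb=\dd<\cof([\dd]^\omega)$. These inequalities alone are no obstacle. For example, after a finite support iteration of Hechler forcing of uncountable cofinality, the intermediate models form a \emph{pathway}, and pathways yield P-points~\cite{Cohen}; see also~\cite{BBD}. To our knowledge it has been open whether the hypothesis on $\cof([\nu]^\omega)$ in Proposition~\ref{prop:known} is needed at all. We show that it is, and that without it both conclusions can fail already below $\bb$.

\begin{theorem}\label{thm:main}
If the existence of a supercompact cardinal is consistent, then so is the following statement. There is a cardinal $\mu$ with $\bb=\dd=\mu^+$ and an independent family of $\mu$ subsets of $\omega$ such that no P-filter decides all members of the family.
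\end{theorem}

In this model every ultrafilter has a subfilter with fewer than $\bb$ generators which is not contained in any P-filter. In particular there are no P-points. In topological terms, there is a continuous map of $\omega^*$ onto $2^\mu$, with $\mu<\bb$, such that no fiber contains a nonempty closed P-set. Together with Proposition~\ref{prop:known}, the theorem shows that the statement ``every filter with fewer than $\dd$ generators extends to a non-meager P-filter'' is independent of $\mathsf{ZFC}$, and that its failure has large cardinal strength. We do not solve the Problem itself: our proof does not exclude non-meager P-filters which leave our family undecided.

The final contradiction follows the pattern of \cite{Shelah,CG,CGV}. One bounds the speed of convergence of a pseudointersection, and then steers the generic sets so that it misses another member of the filter. The dominating reals are obtained as in Hechler's forcing~\cite{Hechler}. The forcing itself appears to be new. It is a c.c.c.\ poset, which is not presented as an iteration or a product, defined over a model where the singular cardinal hypothesis fails.

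\medskip

Our notation is standard. We identify subsets of $\omega$ with their characteristic functions, and write $X^1=X$ and $X^0=\omega\setminus X$. ``Almost all'' means all but finitely many.

\section*{Scales and edges}

\noindent
We first isolate what is needed from the ground model.

\begin{definition}\label{def:scale}
Let $\mu$ be the supremum of an increasing sequence $\langle\lambda_n\mid n\in\omega\rangle$ of uncountable regular cardinals, and let $\lambda=\mu^+$. Let $K$ be a set of size $\mu$, disjoint from $\lambda$ and partitioned into sets $K_n$, $n\in\omega$. A two-element subset of $K_n$ is an \emph{edge} of \emph{index} $n$; elements of $K_n$ also have index $n$. An \emph{edge scale} on $\mu$ consists of these objects, a \emph{value} $\rho(\varepsilon)\in\lambda_n$ for each edge $\varepsilon$ of index $n$, functions $g_\xi\in\prod_n\lambda_n$ for $\xi<\lambda$, functions $b_\delta\in\prod_nK_n$ for $\delta<\lambda^+$, and ordinals $e(\gamma,\delta)<\lambda$ for $\gamma<\delta<\lambda^+$, such that:
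\begin{enumerate}
\item[(S1)] $\langle g_\xi\mid\xi<\lambda\rangle$ is increasing and cofinal in $(\prod_n\lambda_n,<^*)$.
\item[(S2)] For every $\theta<\lambda$ of uncountable cofinality there is a club $C\subseteq\theta$ such that, for almost all $n$, the sequence $\langle g_\xi(n)\mid\xi\in C\rangle$ is increasing with supremum $g_\theta(n)$.
\item[(S3)] If $\gamma<\delta$, then $\{b_\gamma(n),b_\delta(n)\}$ is an edge of value $g_{e(\gamma,\delta)}(n)$ for almost all $n$. For each $\delta$ the function $e(\cdot,\delta)$ is one-to-one.
\end{enumerate}
\end{definition}

The functions $g_\xi$ in the next proof form the usual very good scale of the Prikry model~\cite{CFM}.

\begin{lemma}\label{lem:prikry}
If the existence of a supercompact cardinal is consistent, then so is the existence of an edge scale on a strong limit cardinal.
\end{lemma}

\begin{proof}
By Laver's theorem~\cite{Laver} we may assume that $\mu$ is supercompact and $2^\mu=\mu^{++}$. Let $U$ be the normal measure derived from a $2^\mu$-supercompactness embedding. It concentrates on $\{\alpha\mid 2^\alpha=\alpha^{++}\}$. The ultrapower by $U$ therefore satisfies $2^\mu=\mu^{++}$, and as it contains all subsets of $\mu$, it computes $\mu^+$ and $\mu^{++}$ correctly.

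For $\xi<\mu^+$ and $\delta<\mu^{++}$ choose functions $G_\xi$ and $B_\delta$ representing $\xi$ and $\delta$, with $G_\xi(\alpha)<\alpha^+$ and $B_\delta(\alpha)<\alpha^{++}$. For infinite $\alpha<\mu$ choose $\rho_\alpha\colon[\alpha^{++}]^2\to\alpha^+$ such that $\rho_\alpha(\cdot,\beta)$ is one-to-one on $\beta$ for every $\beta$. Let $e$ be represented by $\alpha\mapsto\rho_\alpha$.

Let $\langle\kappa_n\mid n\in\omega\rangle$ be a Prikry sequence for $U$. Prikry forcing preserves cardinals, adds no bounded subsets of $\mu$, and changes only those cofinalities which were equal to $\mu$. Each set in $U$ contains almost all $\kappa_n$. Put $\lambda_n=\kappa_n^+$, $K_n=\{n\}\times\kappa_n^{++}$, $g_\xi(n)=G_\xi(\kappa_n)$ and $b_\delta(n)=(n,B_\delta(\kappa_n))$, and let $\rho$ copy $\rho_{\kappa_n}$ on $K_n$. \L o\'s's theorem gives (S3) and shows that the $g_\xi$ increase. It also gives (S2), by taking for $C$ a ground model club of size less than $\mu$.

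It remains to check cofinality. Let $\dot h$ name an element of $\prod_n\lambda_n$, and fix a condition. By the Prikry property and the $\mu$-completeness of $U$, for every stem $s^\frown\alpha$ there is a condition with this stem which decides $\dot h(|s|)$. There are at most $|\alpha|$ such stems ending with $\alpha$, so the decided values have a strict bound $F(\alpha)<\alpha^+$. Taking a diagonal intersection, we extend the given condition to one which forces $\dot h(n)<F(\kappa_n)$ for almost all $n$. Finally, $F$ represents an ordinal below $\mu^+$.
\end{proof}

From now on we fix an edge scale. A set $N$ of edges is \emph{$\xi$-small} if, for almost all $n$, its edges of index $n$ have values below $g_\xi(n)$. A $\xi$-small set is $\zeta$-small for all $\zeta\ge\xi$, and by (S1) every countable set of edges is $\xi$-small for some $\xi$.

\begin{lemma}\label{lem:miss}
Let $M$ be a countable elementary submodel of a large $H(\chi)$ containing the edge scale. If $\xi<\sup(M\cap\lambda)$ and $\xi\notin M$, then $g_\xi(n)\notin M$ for almost all $n$.
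\end{lemma}

\begin{proof}
Let $\theta=\min((M\cap\lambda)\setminus\xi)$ and $\sigma=\sup(M\cap\theta)$. The cofinality of $\theta$ is uncountable. Choose $C\in M$ as in (S2); then $\sigma\in C$. For almost all $n$, every element of $M\cap g_\theta(n)$ is below $g_\eta(n)$ for some $\eta\in C\cap M$, hence below $g_\sigma(n)$. Also $g_\sigma(n)\le g_\xi(n)<g_\theta(n)$ for almost all $n$.
\end{proof}

\section*{Machines}

\noindent
Let us describe the idea before giving the definitions. We will add sets $X_x\subseteq\omega$ for $x\in K$. A P-filter deciding them selects a side of each $X_x$, and contains a pseudointersection $Y_\delta$ of the selected sides of the sets $X_{b_\delta(n)}$, $n\in\omega$. To make $Y_\gamma$ and $Y_\delta$ almost disjoint, we forbid the selected sides of $X_{b_\gamma(n)}$ and $X_{b_\delta(n)}$ to meet for a while. Before this ban is lifted, we find out from which point on both pseudointersections obey some later pair, and we transfer the ban to that pair.

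Finding this out means deciding a name, and we have to do so while the ban is in force. This is possible when the edges used by the name have values below that of the banned edge. There are $\lambda^+$ sequences and only $\lambda$ bounds on values, so (S3) provides a suitable pair $\gamma,\delta$.

The conditions will be countable processes of an arbitrary nature. We only require that they can make progress in the presence of any other process which can make progress at lower levels. This generality allows us to regard a frozen part of a condition as a condition in its own right.

\medskip

The elements of $K$ are called \emph{columns}, the ordinals below $\lambda$ are called \emph{clocks}, and both are called \emph{variables}. For a set $a$ of variables, $E(a)$ is the set of edges contained in $a$. For $I\subseteq\omega$, the set $E_I(a)$ consists of those edges in $E(a)$ whose index is in $I$.

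A \emph{table} $w$ has a \emph{length} $\ell\in\omega$ and a finite domain consisting of variables. It assigns an element of $2^\ell$ to each column in its domain, and an element of $\omega^{<\omega}$ to each clock in its domain. A table \emph{extends} another if its length and domain are at least as large and all entries are end-extended. The table $w+(\xi,k)$ is obtained by appending $k$ to $w(\xi)$; it equals $w$ if $\xi\notin\dom w$.

A \emph{ban} of \emph{level} $\xi<\lambda$ is a pair $(u,\xi)$, where $u\colon\varepsilon\to2$ for an edge $\varepsilon$ of some index $n$ with $\rho(\varepsilon)=g_\xi(n)$. We call $\varepsilon$ and $n$ the edge and the index of the ban. A table \emph{violates} $u$ at the place $k$ if $w(x)(k)=u(x)$ for both $x\in\varepsilon$. A \emph{license} of \emph{level} $\eta<\lambda$ is a pair $(N,\eta)$, where $N$ is a countable $\eta$-small set of edges.

\begin{definition}
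A \emph{position} $s$ consists of a table $w_s$, a finite set of bans whose edges are contained in $\dom w_s$, and a finite set of licenses. Write $N_\zeta(s)$ for the union of the sets $N$ over the licenses of $s$ of level less than $\zeta$. We require:
\begin{enumerate}
\item[(P1)] the functions $u$ in the bans of $s$ agree on their common columns;
\item[(P2)] no ban of $s$ of level $\xi$ has its edge in $N_{\xi+1}(s)$.
\end{enumerate}
Two positions are \emph{coherent} if their tables have the same length and agree on their common domain, and their union is again a position. A position \emph{lives on} $a$ if the domain of its table and all edges in its licenses are contained in $a$.
\end{definition}

Note that $N_{\xi+1}(s)$ is $\xi$-small. By (P1) a table can always be lengthened without violating a ban at a new place: give the value $1-u(x)$ to every column $x$ which occurs in a ban $(u,\xi)$, and the value $0$ to the other columns. We call this \emph{padding}.

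\begin{definition}
A \emph{machine} is a countable set $T$ of \emph{states}, each carrying a position, together with preorders $\le_\xi$ for $\xi<\lambda$ which increase with $\xi$. Whenever $r\le_\xi q$, we require that $w_r$ extends $w_q$, that $r$ and $q$ have the same bans of level at least $\xi$, and that $N_\xi(r)\subseteq N_\xi(q)$. The union of the preorders is denoted by $\le$ or $\le_\lambda$.
\end{definition}

The \emph{support} of a machine is the countable set of all variables which occur in its tables, in the edges of its licenses, or as levels of its bans and licenses. The \emph{product} $T\times T'$ is the machine of all coherent pairs of states, ordered coordinatewise. The position of a pair is the union of the two positions.

A state $r$ is \emph{$\xi$-ready} if for every $s\le_\xi r$ and all sufficiently large $k$ there is $s'\le_{\xi+1}s$ with the table $w_s+(\xi,k)$ and with the same bans and licenses as $s$.

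\begin{definition}
By recursion on $\tau\le\lambda$, a machine $T$ is \emph{$\tau$-live} if it satisfies (L1), and satisfies (L2) at every $\xi<\tau$.
\begin{enumerate}
\item[(L1)] Let $q\in T$, and let $w$ be obtained from $w_q$ by lengthening the columns without violating a ban of $q$ at a new place. Then some $r\le_0q$ has the table $w$ and the same bans and licenses as $q$.
\item[(L2)] Let $T'$ be $\xi$-live, $(q,q')\in T\times T'$ and $m\in\omega$. Then there is $(r,r')\in T\times T'$ with $r\le_{\xi+1}q$ and $r'\le_\xi q'$ such that $r$ is $\xi$-ready and all bans of $r$ of level $\xi$ have index at least $m$.
\end{enumerate}
A $\lambda$-live machine is called \emph{live}.
\end{definition}

Clause (L2) holds trivially at $\xi$ if no state of $T$ has the clock $\xi$ in its table or has a ban of level $\xi$. The \emph{free machine} on a finite set of variables consists of all tables with this domain, with no bans or licenses, and with every $\le_\xi$ being extension. It is live. Whenever we use (L2) without specifying $T'$, we take the free machine on the empty set.

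\begin{lemma}\label{lem:product}
The product of two $\tau$-live machines is $\tau$-live.
\end{lemma}

\begin{proof}
We use induction on $\tau$. Clause (L1) is applied to each factor separately. For (L2) at $\xi<\tau$, let $T_1,T_2$ be the factors and let $T'$ be $\xi$-live. By induction, $T_2\times T'$ and $T_1\times T'$ are $\xi$-live. Apply (L2) to $T_1$ against $T_2\times T'$, and then to $T_2$ against $T_1\times T'$. In the second step the state of $T_1$ moves along $\le_\xi$, so it stays $\xi$-ready and keeps its bans of level $\xi$. A coherent pair of $\xi$-ready states is $\xi$-ready, as the same $k$ can be appended in both factors.
\end{proof}

\begin{lemma}\label{lem:advance}
Let $T,T'$ be $\tau$-live, $(q,q')\in T\times T'$, $\sigma\le\tau$ and $m\colon[\sigma,\tau)\to\omega$. There is $(r,r')\le_\tau(q,q')$ such that every ban of $r$ of level $\xi\in[\sigma,\tau)$ has index at least $m(\xi)$.
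\end{lemma}

\begin{proof}
Apply (L2) at the largest level in $[\sigma,\tau)$ at which the requirement fails. This does not change the bans of higher levels, so the largest such level decreases. After finitely many steps there is none.
\end{proof}

The next lemma makes a ban permanent by hiding one of its columns.

\begin{lemma}\label{lem:hide}
Let $a$ be a countable set of variables, let $I\subseteq\omega$ be finite, and let $\sigma\le\tau\le\lambda$ satisfy $a\cap[\sigma,\tau)=\emptyset$. Call a variable \emph{hidden} if it lies outside $a$ and is either a clock or a column with index in $I$. If no ban of a position $r$ has its edge in $E_I(a)$, form $\bar r$ as follows: add the license $(E_I(a),0)$, and erase the hidden variables, the bans with index in $I$, and the licensed edges which contain a hidden column.
\begin{enumerate}
\item A position which lives on $a$ and is coherent with $\bar r$ is coherent with~$r$.
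\item Let $q$ be a state of a $\sigma$-live machine $T$. Suppose that no ban of $q$ has its edge in $E_I(a)$, and that all bans of $q$ with level in $[\sigma,\tau)$ have index in $I$. Let $\bar T$ consist of those $r\le_\sigma q$ for which $\bar r$ is defined, with the positions $\bar r$, and with $\le_{\min(\zeta,\sigma)}$ as its $\zeta$-th preorder. Then $\bar T$ is $\tau$-live.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s$ be such a position. It has no hidden variables. Because of the added license, it has no bans with index in $I$. The erased bans of $r$ therefore share no column with bans of $s$. Their edges are not contained in $a$, so they do not occur in the licenses of $s$.

(2) Let $\Lambda$ be the free machine on the empty set with the license $(E_I(a),0)$ added to each state; it is live. For any machine $S$, let $S^*$ be $S\times\Lambda$ with each position $r$ replaced by $\bar r$. We show by induction on $\eta$, for all $S$ at once, that $S^*$ is $\eta$-live if $S$ is.

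For (L1), pad the hidden columns. Every erased ban has a hidden column, so it is not violated. For (L2) at $\xi<\eta$, let $S'$ be $\xi$-live. By induction $S'^*$ is $\xi$-live. For states $s$ of $S\times\Lambda$ and $s'$ of $S'$ the following are equivalent:
\begin{itemize}
\item $\bar s$ is coherent with $s'$;
\item $\bar s'$ is defined and coherent with $\bar s$;
\item $\bar s'$ is defined and coherent with $s$.
\end{itemize}
Indeed, the only licensed edges with index in $I$ in an erased position are those of $E_I(a)$, and an erased position has no bans with index in $I$ and no hidden variables. Hence (L2) for $S\times\Lambda$ against $S'^*$ yields (L2) for $S^*$ against $S'$; erasing preserves readiness.

Now $\bar T$ inherits (L1), and (L2) at all $\xi<\sigma$, from $T^*$. For $\xi\in[\sigma,\tau)$ it has neither the clock $\xi$ nor any ban of level $\xi$.
\end{proof}

\section*{Destroying P-filters with machines}

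\noindent
The forcing $\PP$ consists of all nonempty finite sets of pairs $(T,q)$, where $T$ is a live machine whose states are natural numbers, $q\in T$, and the positions of the states are pairwise coherent. We put $p'\le p$ if for each $(T,q)\in p$ there is $(T,q')\in p'$ with $q'\le q$. We identify isomorphic machines when forming conditions.

A condition $p$ is a state of the product $T_p$ of its machines, which is live by Lemma~\ref{lem:product}. Two conditions are compatible if and only if they have coherent extensions in their respective machines.

Free machines allow us to add any variable to a condition. By (L1) and (L2), the tables in a generic filter combine to sets $X_x\subseteq\omega$ for $x\in K$ and to functions $f_\xi\in\omega^\omega$ for $\xi<\lambda$. The family $\{X_x\mid x\in K\}$ is independent. Indeed, given finitely many columns, Lemma~\ref{lem:advance} moves all bans to larger indices. Then (L1) realizes any prescribed values of these columns at an arbitrarily late place, the remaining columns being padded.

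The following proposition is the main technical point. Its proof reflects a condition into a countable model, as is usual in arguments with side conditions.

\begin{proposition}\label{prop:ccc}
The forcing $\PP$ is c.c.c.
\end{proposition}

\begin{proof}
Suppose that $A$ is an antichain of size $\omega_1$. Let $M$ be as in Lemma~\ref{lem:miss} with $A\in M$. We also write $M$ for the set of variables in $M$. Pick $p\in A\setminus M$ and put $T=T_p$. There is $\tau_0\in M\cap\lambda$ above all ordinals in the supports of the machines in $A$.

Partition $\tau_0$ into \emph{blocks}: the singletons $\{\xi\}$ with $\xi\in M$, and the maximal intervals disjoint from $M$. Each block has the form $[\sigma,\theta)$ with $\theta\in M$. A ban with level in $[\sigma,\theta)$ is \emph{safe} for a position $r$ if there is a set $Z\in M$ which omits the edge of the ban and satisfies
\[ N_{\zeta+1}(r)\subseteq Z\quad\text{for all }\zeta\in M\cap\theta. \]
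The union of these sets $N_{\zeta+1}(r)$ is $N_{\sigma+1}(r)$ if $\sigma\in M$, and $N_\sigma(r)$ otherwise. Let $Z(\eta,m)$ be the set of edges whose index $n$ is less than $m$ or whose value is less than $g_\eta(n)$. Every $\eta$-small set is contained in some $Z(\eta,m)$.

We construct a finite sequence of quadruples $(\tau,q,S,r)$ with decreasing $\tau$, where $\tau$ is $\tau_0$ or the least element of a block, such that:
\begin{enumerate}
\item[(a)] $q\le p$ is a state of $T$, the machine $S$ is $\tau$-live and has all its levels below $\tau_0$, and $r\in S$ is coherent with $q$;
\item[(b)] any position which lives on $M$ and is coherent with some $r'\le r$ in $S$ is coherent with some $p'\le p$ in $T$;
\item[(c)] the bans of $r$ of level at least $\tau$ have their levels in $M$, and the bans of $q$ of level at least $\tau$ are safe for $r$.
\end{enumerate}
These requirements are preserved if $(q,r)$ is extended along $\le_\tau$. We start with $(\tau_0,p,T,p)$, and stop when neither $q$ nor $r$ has a ban of level less than $\tau$. Otherwise let $[\sigma,\theta)$ be the highest block below $\tau$ containing the level of such a ban. We produce the next quadruple, with $\sigma$ in place of $\tau$.

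Case 1; $\sigma\in M$, so $\theta=\sigma+1$. Choose $m$ with $N_{\sigma+1}(r)\subseteq Z(\sigma,m)$. Apply (L2) at $\sigma$ to $T$ against $S$, with this $m$. The bans of $q$ of level $\sigma$ then have their edges outside $Z(\sigma,m)\in M$, so they are safe.

Case 2; the block is disjoint from $M$. Apply Lemma~\ref{lem:advance} to the machine $T\times S$ on $[\sigma,\theta)$. By Lemma~\ref{lem:miss} we can arrange that each ban of $q$ or $r$ with level in this block has a value outside $M$, so that its edge is not contained in $M$. We also make its index larger than the indices of all bans of level at least $\theta$. Let $I$ be the set of indices of the bans of $r$ with level in the block. Apply Lemma~\ref{lem:advance} to $T\times S$ again, this time on $[0,\sigma)$, to move all lower bans to indices above $I$.

Now no ban of $q$ or $r$ has its edge in $E_I(M)$. Replace $S$ and $r$ by the $\theta$-live machine $\bar S$ and the state $\bar r$ given by Lemma~\ref{lem:hide}, with $a=M$. The state $\bar r$ is coherent with $q$, and (b) is preserved by Lemma~\ref{lem:hide}(1). The state $\bar r$ has no bans with level in the block. The bans of $q$ of level at least $\theta$ remain safe: their indices are not in $I$, so we may add all edges with index in $I$ to the corresponding sets $Z$.

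As $\bar r$ has finitely many licenses, there are $\eta\in M\cap\sigma$ and $m$ with $N_\sigma(\bar r)\subseteq Z(\eta,m)$. For $\xi\in[\sigma,\theta)$ choose $m(\xi)\ge m$ such that $g_\eta(n)\le g_\xi(n)$ for all $n\ge m(\xi)$. Apply Lemma~\ref{lem:advance} on $[\sigma,\theta)$ to $T$ against $\bar S$. Every move of $\bar S$ is a $\le_\sigma$-move, so $N_\sigma(\bar r)$ does not grow. Consequently $Z(\eta,m)$ witnesses that all bans of $q$ with level in the block are safe. This completes Case 2.

Consider the last quadruple. All bans of $q$ are safe for $r$, and all bans of $r$ have their levels in $M$. For each ban of $q$, record the pair $(Z,\theta)\in M$ given by its safety. The following statements about $q$ involve only finitely many parameters from $M$:
\begin{itemize}
\item its table has the length of $w_r$, and agrees with $w_r\restriction M$ on their common domain;
\item its bans agree with those of $r$ on the columns in $M$;
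\item for each ban of $r$ whose edge is contained in $M$, say of level $\xi$, this edge is not in $N_{\xi+1}(q)$;
\item for each of its bans there is a recorded pair $(Z,\theta)$ such that the level of the ban is less than $\theta$ and its edge is not in $Z$.
\end{itemize}
By elementarity there are $p^*\in A\cap M$ and a state $q^*\le p^*$ of $T_{p^*}$ satisfying the same statements. The position of $q^*$ lives on $M$, and the levels of its bans are in $M$. It is coherent with $r$. The first two statements take care of the tables and of (P1). The third shows that the bans of $r$ avoid the relevant licenses of $q^*$, since these contain only edges within $M$. The fourth, together with safety, shows that the bans of $q^*$ avoid the relevant licenses of $r$. By (b), $p^*$ is compatible with $p$, which is a contradiction.
\end{proof}

Let $\dot h$ be a name for an element of $\omega^\omega$. Fix maximal antichains $D_n$ deciding $\dot h(n)$, and let $a(\dot h)$ be the union of the supports of all machines occurring in them. This set is countable. We say that $\xi$ is \emph{above} $\dot h$ if $a(\dot h)\cap\lambda\subseteq\xi$ and $E(a(\dot h))$ is $\xi$-small. All sufficiently large $\xi<\lambda$ are above $\dot h$. A \emph{witness} for $\dot h(n)=k$ is a condition $d\in D_n$ forcing this equality, together with a state $d'\le d$ of $T_d$. The position of the witness is that of $d'$.

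\begin{lemma}\label{lem:read}
Let $\xi$ be above $\dot h$ and let $a=a(\dot h)$. Let $q$ be a state of a $\xi$-live machine $T$ such that no ban of $q$ of level at least $\xi$ has its edge in $E(a)$. For every $n$ there is $r\le_\xi q$ which is coherent with a witness for some value of $\dot h(n)$.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices of the bans of $q$ of level at least $\xi$. By Lemma~\ref{lem:advance} we may assume that all other bans have larger indices. Lemma~\ref{lem:hide}, with $\sigma=\xi$ and $\tau=\lambda$, gives a live machine $\bar T$. The condition $\{(\bar T,q)\}$ is compatible with some $d\in D_n$. Thus there are $r\le_\xi q$ and $d'\le d$ such that $d'$ is coherent with $\bar r$. Since $d'$ lives on $a$, it is coherent with $r$.
\end{proof}

We will use two machines which collect witnesses, and we begin with their common features. Fix one or two names and an ordinal $\xi$ above them. A state consists of some \emph{control data} and a finite sequence of witnesses for values of the names. The control data carry a position which has the license $(E(a(\dot h)),\xi)$ for each of the names $\dot h$, and no other licenses. Its bans, if any, have level $\xi$, and its table contains no clock other than $\xi$. The positions of the control data and of the witnesses are required to be pairwise coherent, and the position of the state is their union.

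For $\zeta\le\xi$, a $\le_\zeta$-move lengthens the columns of the control table and extends each witness along $\le_\zeta$ in its own machine. For $\zeta>\xi$, it may also extend the control data and append new witnesses. This defines a machine, because witnesses live on the sets $a(\dot h)$ and have all their levels below $\xi$. In both applications the control data satisfy (L1), and so the following facts hold.

\begin{enumerate}
\item[(F1)] The machine is $\xi$-live, and satisfies (L2) at all $\zeta>\xi$. Indeed, the states $\le_\xi$-below a given state form a part of a finite product of $\xi$-live machines, closed under $\le_\xi$, so Lemma~\ref{lem:product} applies. There are no clocks or bans above $\xi$.
\item[(F2)] Suppose that a state is coherent with a state of a $\xi$-live machine $T'$. For any of the names $\dot h$ and any $n$, we can move both states along $\le_\xi$ and then append a witness for a value of $\dot h(n)$, preserving coherence. This is Lemma~\ref{lem:read} for the product; its hypothesis follows from (P2) and the license of level $\xi$.
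\item[(F3)] A condition containing a state with a witness for $\dot h(n)=k$ forces $\dot h(n)=k$. Indeed, if it is compatible with $d_1\in D_n$, then $d_1$ and the member of $D_n$ in the witness have coherent extensions, so they are equal.
\item[(F4)] Every condition has an extension in which no ban of level at least $\xi$ has its edge in any of the sets $E(a(\dot h))$. This follows from Lemma~\ref{lem:advance}, as these sets are $\xi$-small.
\end{enumerate}

\begin{proposition}\label{prop:bd}
If $\xi$ is above $\dot h$, then $\PP$ forces $\dot h\le^*f_\xi$. Consequently $\PP$ forces $\bb=\dd=\lambda$.
\end{proposition}

\begin{proof}
The control data are a number $n_0$ and a table $v$ with domain $\{\xi\}$. There are no bans. We require that for $n_0\le n<|v(\xi)|$ the state contains a witness for $\dot h(n)=k$ with some $k\le v(\xi)(n)$. Extending the control data means extending $v$.

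A state which contains a witness for a value of $\dot h(|v(\xi)|)$ is $\xi$-ready. By (F1) and (F2) the machine is therefore live. By (F4) every condition has an extension to which we can add a state of this machine with no witnesses and with $n_0=|v(\xi)|$. By (F3) the resulting condition forces $\dot h(n)\le f_\xi(n)$ for all $n\ge n_0$.

Thus in the extension every function is dominated by all but boundedly many of the $f_\xi$. Since $\lambda$ remains regular, $\bb=\dd=\lambda$.
\end{proof}

\begin{proposition}\label{prop:kill}
The following holds in the extension by $\PP$. Let $s\colon K\to2$, and for each $\delta<\lambda^+$ let $Y_\delta$ be a pseudointersection of
\[ \bigl\{\,X_{b_\delta(n)}^{s(b_\delta(n))}\bigm| n\in\omega\,\bigr\}. \]
Then there are $\gamma<\delta$ such that $Y_\gamma\cap Y_\delta$ is finite.
\end{proposition}

\begin{proof}
Let $p$ force that $\dot s$ and the $\dot Y_\delta$ are as in the hypothesis. For each $\delta$ choose a name $\dot h_\delta$ for an element of $\omega^\omega$ such that $p$ forces, for all $n$,
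\[ \dot h_\delta(n)\equiv\dot s(b_\delta(n))\pmod 2
\quad\text{and}\quad
\dot Y_\delta\setminus\dot h_\delta(n)\subseteq X_{b_\delta(n)}^{\dot s(b_\delta(n))}. \]
There are $\xi_0<\lambda$ and a set $W\subseteq\lambda^+$ of size $\lambda^+$ such that $\xi_0$ is above $\dot h_\delta$ for all $\delta\in W$. Take $\delta\in W$ with $\lambda$ predecessors in $W$. By (S3) there is $\gamma\in W\cap\delta$ with $\xi=e(\gamma,\delta)\ge\xi_0$. Let $\varepsilon_n=\{b_\gamma(n),b_\delta(n)\}$. There is $n^*$ such that, for $n\ge n^*$, the set $\varepsilon_n$ is an edge of value $g_\xi(n)$ which belongs to neither $E(a(\dot h_\gamma))$ nor $E(a(\dot h_\delta))$.

We define a machine which collects witnesses for $\dot h_\gamma$ and $\dot h_\delta$ at the level $\xi$. Its control data are numbers $n^*\le n_0<\dots<n_J$ and $k_0\le\dots\le k_J$, functions $u_j\colon\varepsilon_{n_j}\to2$ for $j\le J$, and a table $v$ of length $\ell\ge k_J$ with domain $\bigcup_{j\le J}\varepsilon_{n_j}$. Their only ban is $(u_J,\xi)$. Writing $k_{J+1}=\ell$, we require:
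\begin{enumerate}
\item for $j\le J$, the table $v$ does not violate $u_j$ at any place in $[k_j,k_{j+1})$;
\item for $1\le j\le J$ and $\iota\in\{\gamma,\delta\}$, the state contains a witness for $\dot h_\iota(n_j)=k$, where $k\le k_j$ and $k\equiv u_j(b_\iota(n_j))\pmod2$.
\end{enumerate}
Extending the control data means extending $v$ and end-extending the sequence $\langle(n_j,k_j,u_j)\mid j\le J\rangle$. The control data satisfy (L1).

To show that the machine is live, by (F1) we only have to verify (L2) at $\xi$. Readiness is automatic, since the clock $\xi$ does not occur. Let a state be coherent with a state $q'$ of a $\xi$-live machine $T'$, and let $m$ be given. Choose $n\ge m$, larger than the indices of all bans of level at least $\xi$ in the two states, such that $\varepsilon_n\notin N_{\xi+1}(q')$. This is possible since $N_{\xi+1}(q')$ is $\xi$-small. In what follows $T'$ moves only along $\le_\xi$, so these properties of $n$ persist.

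Use (F2) twice to append witnesses for values of $\dot h_\gamma(n)$ and $\dot h_\delta(n)$. Next apply Lemma~\ref{lem:advance} to the product on $[0,\xi)$, to move all bans of level less than $\xi$ to indices above $n$. Pad the tables to a length $k$ which exceeds both witnessed values. Add the columns of $\varepsilon_n$ to $v$, copying their entries from the table of the product if they occur there. Finally extend the control data by $(n,k,u)$, where $u$ is given by the parities of the witnessed values. The new ban satisfies (P1), because no other ban has index $n$. It satisfies (P2) by the choice of $n$ and $n^*$. It replaces the old ban, and its index is at least $m$. This proves (L2).

By (F4) we may extend $p$ so that it is coherent with the two licenses of the machine. Choose $n_0\ge n^*$ larger than the indices of all bans of $p$, with $\varepsilon_{n_0}\notin N_{\xi+1}(p)$. We can then add to $p$ a state with $J=0$, with $k_0$ equal to the current length, and with no witnesses. After one application of (L2) with $m>n_0$ we obtain a condition $p_1\le p$ containing a state $q$ with $J\ge1$. Let $k_1$ be the corresponding number in $q$.

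We claim that $p_1$ forces $\dot Y_\gamma\cap\dot Y_\delta\subseteq k_1$. Let $k\ge k_1$, and let $p_2\le p_1$ have length greater than $k$. It contains a state below $q$, and in this state $k\in[k_j,k_{j+1})$ for some $j\ge1$. By (2) and (F3), $p_2$ forces for both $\iota\in\{\gamma,\delta\}$ that $\dot h_\iota(n_j)\le k$ and $\dot s(b_\iota(n_j))=u_j(b_\iota(n_j))$. If $k$ belonged to both $\dot Y_\gamma$ and $\dot Y_\delta$, then $u_j$ would be violated at the place $k$, contrary to (1). Such conditions $p_2$ are dense below $p_1$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:extension}
If there is an edge scale on $\mu$, then there is a c.c.c.\ extension in which $\bb=\dd=\mu^+$ and some independent family of size $\mu$ is not decided by any P-filter.
\end{theorem}

\begin{proof}
Force with $\PP$ and use Propositions~\ref{prop:ccc} and~\ref{prop:bd}. Suppose that a P-filter decides every $X_x$, and define $s$ so that it contains $X_x^{s(x)}$. It then contains pseudointersections $Y_\delta$ as in Proposition~\ref{prop:kill} for all $\delta<\lambda^+$. Two of them have finite intersection, which is impossible.
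\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:prikry} and Theorem~\ref{thm:extension}.

\section*{Concluding remarks}

\noindent
In our model $\mu$ is exactly the least size of a family which no P-filter decides. Indeed, $\mu$ is a strong limit in the Prikry model, so there are arbitrarily large $\nu<\mu$ with $\cof([\nu]^\omega)=\nu$. This equality is preserved by c.c.c.\ forcing, and Proposition~\ref{prop:known} applies. The same proposition shows in $\mathsf{ZFC}$ that any $\aleph_n$ sets, where $\aleph_n\le\dd$, are decided by a P-filter. So if some family of size at most $\dd$ is not decided by any P-filter, its size is at least $\aleph_\omega$.

\begin{problem}
Does every failure of the singular cardinal hypothesis at $\aleph_\omega$ yield a c.c.c.\ extension with $\bb>\aleph_\omega$ and with $\aleph_\omega$ sets which no P-filter decides?
\end{problem}

Proposition~\ref{prop:kill} uses only that any two members of a filter have infinite intersection. It does, however, depend on the filter containing sides of the sets $X_x$, whose entries we control directly. A non-meager filter need not contain any of them. To eliminate all non-meager P-filters in this way, one would need bans on arbitrary names for sets with large gaps, and we have not been able to preserve the chain condition in that generality.

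\end{document}
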